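\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,top=33mm,bottom=27mm,left=20mm,right=20mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\gamma^{\mathrm{ID}}}

\title{Greedy deletions make identification affordable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code is a set of vertices that meets the closed neighborhoods of a graph in nonempty, pairwise distinct sets. Foucaud, Perarnau and Serra proved that a graph with $n$ vertices, large maximum degree $\Delta$ and minimum degree $\delta\geq 66\log\Delta$ acquires an identifying code of size $134\,n\log\Delta/\delta$ after the deletion of at most $83\,n\log\Delta$ edges. Their proof applies the local lemma to a weighted random subgraph.

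We give a short, self-contained proof that deletes the edges greedily and uses no probabilistic tool beyond Markov's inequality. It lowers the two constants to $7$ and $3$, and assumes only $\Delta\geq2$ and $\delta\geq1$. The same method settles a question of these authors: under their hypothesis, $\log\Delta$ can be replaced by $\log\delta$ in the size of the code, but not in the number of deleted edges.
\end{abstract}

\section{Introduction}

Deleting edges never makes a graph easier to dominate, but it can make its vertices much easier to tell apart. In a complete graph all closed neighborhoods coincide, whereas in a suitable spanning subgraph a logarithmic number of vertices distinguishes them all. This paper is about a general form of this phenomenon, found by Foucaud, Perarnau and Serra~\cite{FPS}.

All graphs are finite and simple, and $\log$ is the natural logarithm. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of a vertex $v$, and $G\setminus F$ for the graph obtained from $G$ by deleting a set $F$ of edges. Two distinct vertices with the same closed neighborhood are \emph{twins}. Given $C\subseteq V(G)$, the \emph{trace} of $v$ is the set $N_G[v]\cap C$. The set $C$ is an \emph{identifying code} if all traces are nonempty and pairwise distinct, and $\M(G)$ is the least size of such a set.

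The notion is due to Karpovsky, Chakrabarty and Levitin~\cite{KCL}. Counting traces gives $\M(G)\geq\log_2(n+1)$ for a graph on $n$ vertices. Frieze, Martin, Moncel, Ruszink\'o and Smyth~\cite{FMMRS} showed that dense random graphs attain this bound up to a constant factor. The following theorem says that a similar behavior can be forced on any graph of large minimum degree by deleting few edges.

\begin{theorem}[\cite{FPS}]\label{thm:FPS}
Let $G$ have $n$ vertices, with $n$ sufficiently large, maximum degree $\Delta=\omega(1)$ and minimum degree $\delta\geq66\log\Delta$. Then some $F\subseteq E(G)$ satisfies $|F|\leq 83\,n\log\Delta$ and $\M(G\setminus F)\leq134\,n\log\Delta/\delta$.
\end{theorem}

\textbf{Our results and structure of the paper.} Section~\ref{sec:main} contains a complete proof of the following statement, which implies Theorem~\ref{thm:FPS}.

\begin{theorem}\label{thm:main}
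Let $G$ have $n$ vertices, maximum degree $\Delta\geq2$ and minimum degree $\delta\geq1$. Then some $F\subseteq E(G)$ satisfies
$$
|F|\leq 3n\log\Delta\qquad\text{and}\qquad \M(G\setminus F)\leq 7\,\frac{n\log\Delta}{\delta}\;.
$$
\end{theorem}

Section~\ref{sec:tight}, which is not needed for this proof, answers the question that closes~\cite{FPS}, on replacing $\log\Delta$ by $\log\delta$. Section~\ref{sec:final} collects a few remarks.

\textbf{Our methods.} The only earlier proof of Theorem~\ref{thm:FPS} known to us is the original one. It picks a random code and deletes each edge touching the code with a probability that depends on the degrees of its ends into the code. The analysis combines a separation estimate for this model, Chernoff bounds, a quantitative local lemma and a conditional expectation.

We keep the random choice of the code, but delete the edges deterministically. Deleting an edge between the code and an outside vertex changes the trace of that vertex only, so the outside vertices can be treated one at a time. An edge inside the code affects two traces. For these edges we observe that deleting the edge between two twins never creates new twins (Lemma~\ref{lem:twins}).

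The closest related work is that of Bousquet, Deschamps, Lehtil\"a and Parreau~\cite{BDLP} on \emph{locating-dominating sets}, where only the vertices outside the set need distinct traces. Their results give such a set of size $O(n\log\delta/\delta)$ in a spanning subgraph of any regular or almost regular graph. As we recall it, their proof also takes a random set that dominates every other vertex many times and then assigns distinct subsets of it greedily, and we claim no novelty for this scheme. Labeling by subsets also appears in the bound of Auger, Charon, Hudry and Lobstein for watching systems~\cite{ACHL}. Our Step~1 adapts the classical alteration argument for dominating sets~\cite[Theorem~1.2.2]{AS}. What Theorem~\ref{thm:FPS} requires in addition is to separate the code vertices too, and to delete few edges. We achieve the first with Lemma~\ref{lem:twins}, which we have not seen stated but which may well be known. We achieve the second by letting each vertex choose among only $O(\log\Delta)$ of its edges and keep all the others.

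\section{Main theorem}\label{sec:main}

\subsection{Tools and lemmas}

We need a standard tail estimate and a fact about twins.

\begin{lemma}\label{lem:tail}
Let $X$ contain each vertex independently with probability $p$. For every set $S$ of vertices and every $t\geq0$,
$$
\Pr(|S\cap X|\leq t)\leq 2^te^{-p|S|/2}\;.
$$
\end{lemma}
\begin{proof}
Apply Markov's inequality to $2^{-|S\cap X|}$, whose mean is $(1-p/2)^{|S|}\leq e^{-p|S|/2}$.
\end{proof}

\begin{lemma}\label{lem:twins}
Every graph $H$ can be made twin-free by deleting at most $|V(H)|/2$ edges.
\end{lemma}
\begin{proof}
Let $u,v$ be twins, and delete the edge $uv$. Every remaining neighbor of $u$ is still adjacent to $v$, while $u$ is not. Since twins are adjacent, $u$ now has no twin, and by symmetry neither has $v$. No other closed neighborhood has changed, so the number of vertices having a twin has dropped by at least two. Repeat until no twins remain.
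\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lfloor\log_2\Delta\rfloor+1$, so that $\Delta<2^k\leq2\Delta$ and $k\leq2\log_2\Delta\leq3\log\Delta$. We first choose the code $C$, then separate its vertices from each other, and finally treat the vertices outside it. Traces always refer to the current graph.

\medskip
\textbf{Step 1. Choosing the code}

We find a set $C$ with $|C|\leq7n\log\Delta/\delta$ such that every vertex outside $C$ has more than $k$ neighbors in $C$.

Let $p=4\log\Delta/\delta$. If $p\geq1$, take $C=V(G)$. Otherwise, let $X$ contain each vertex independently with probability $p$, and let $C$ consist of $X$ and all vertices with at most $k$ neighbors in $X$. By Lemma~\ref{lem:tail}, a given vertex has at most $k$ neighbors in $X$ with probability at most $2^ke^{-p\delta/2}\leq2/\Delta\leq2/\delta$. Hence
$$
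\E|C|\leq\frac{(4\log\Delta+2)\,n}{\delta}\leq7\,\frac{n\log\Delta}{\delta}\;,
$$
and we fix an outcome with $|C|\leq\E|C|$.

\medskip
\textbf{Step 2. Separating the vertices of the code}

Apply Lemma~\ref{lem:twins} to the induced subgraph $G[C]$. After deleting at most $|C|/2$ edges inside $C$, the vertices of $C$ have pairwise distinct traces. These traces are nonempty, as each vertex of $C$ lies in its own trace.

\medskip
\textbf{Step 3. Separating the other vertices}

Treat the vertices $v\notin C$ one at a time. Choose distinct neighbors $w,x_1,\dots,x_k$ of $v$ in $C$. Deleting a subset of the edges $vx_1,\dots,vx_k$ can give $v$ any of $2^k$ different traces, all containing $w$. It changes no other trace, because $v\notin C$. A vertex whose trace contains $w$ lies in $N_G[w]$, so there are at most $\Delta$ such vertices besides $v$. Since $2^k>\Delta$, we can delete a subset that gives $v$ a nonempty trace held by no other vertex.

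\medskip
A trace never changes once its vertex has been treated, and the traces of the vertices of $C$ never change after Step~2. So $C$ is an identifying code of the final graph. The number of deleted edges is at most $|C|/2+k(n-|C|)\leq kn\leq3n\log\Delta$.
\end{proof}

\section{Asymptotic optimality of Theorem~\ref{thm:main}}\label{sec:tight}

Disjoint unions of cliques show that both bounds have the right order when $\Delta$ is polynomial in $\delta$~\cite[Section~3.1]{FPS}. For larger $\Delta$, it is asked in~\cite[Section~5]{FPS} whether $O(n\log\delta)$ deletions always yield a code of size $O(n\log\delta/\delta)$. Some hypothesis like $\delta\geq c\log\Delta$ has to be understood, because of the complete bipartite graphs in~\cite[Section~3.2]{FPS}. Under the hypothesis of Theorem~\ref{thm:FPS}, we show that a code of this size can always be obtained, but not always with so few deletions.

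\subsection{On the size of the code}

\begin{theorem}\label{thm:delta}
Let $G$ have $n$ vertices, maximum degree $\Delta\geq2$ and minimum degree $\delta\geq6\log\Delta$. Then some $F\subseteq E(G)$ satisfies
$$
|F|\leq3n\log\Delta\qquad\text{and}\qquad\M(G\setminus F)\leq\frac{(16\log\delta+5)\,n}{\delta}\;.
$$
\end{theorem}
\begin{proof}
Let $k$ be as before, so that $\delta\geq2k$, and let $\ell$ be the integer with $2\delta^3<2^\ell\leq4\delta^3$. Call a vertex \emph{light} if its degree in $G$ is at most $\delta^2$, and let $B$ be the set of vertices with more than $\delta^3$ light neighbors. Counting the edges at light vertices gives $|B|\leq n/\delta$.

Let $p=16\log\delta/\delta$. If $p\geq1$, the result follows from Lemma~\ref{lem:twins}, with $V(G)$ as the code. Otherwise, let $X$ contain each vertex independently with probability $p$. Call a vertex \emph{good} if it has more than $k$ neighbors in $B\cup X$, or if it is light and has more than $\ell$ neighbors in $X\setminus B$. Call it \emph{bad} otherwise. We use Lemma~\ref{lem:tail} in two cases.
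\begin{itemize}
\item A vertex that is not light is bad with probability at most $2^ke^{-p\delta^2/2}=2^k\delta^{-8\delta}\leq4/\delta$.
\item A light vertex with more than $k$ neighbors in $B$ is always good. Any other light vertex has at least $\delta/2$ neighbors outside $B$, so it is bad with probability at most $2^\ell e^{-p\delta/4}\leq4/\delta$.
\end{itemize}
Let $C$ consist of $B$, $X$ and the bad vertices, and fix an outcome with $|C|\leq\E|C|\leq pn+5n/\delta$. Carry out Step~2.

Let $L$ be the set of vertices outside $C$ with at most $k$ neighbors in $C$. Each $v\in L$ is good, so it is light and has distinct neighbors $w,x_1,\dots,x_\ell$ in $C\setminus B$; in particular $\ell<k$ if $L\neq\emptyset$. Treat the vertices $v\in L$ one at a time. Deleting a subset of $vx_1,\dots,vx_\ell$ offers $2^\ell$ traces for $v$, each containing $w$ and contained in $N_G(v)$. Another vertex of $L$ holding one of these traces is a light neighbor of $w$, and there are at most $\delta^3$ of those. A vertex of $C$ holding one of them lies in its own trace, hence in $N_G(v)$, and there are at most $\delta^2$ of those. Since $2^\ell>\delta^3+\delta^2$, we can give $v$ a nonempty trace held by no other vertex of $C\cup L$.

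Finally, apply Step~3 to the vertices outside $C\cup L$. Then $C$ is an identifying code, and again at most $kn$ edges have been deleted.
\end{proof}

The order $n\log\delta/\delta$ cannot be lowered: in any spanning subgraph of a disjoint union of copies of $K_{\delta+1}$, a code has at least $\log_2(\delta+2)$ vertices in each copy.

\subsection{On the number of deleted edges}

We use a quantitative version of the bipartite example of~\cite[Section~3.2]{FPS}.

\begin{proposition}\label{prop:edges}
Let $G=K_{\delta,\Delta}$ with $\delta=1000s$ and $\Delta=2^{20s}$ for an integer $s\to\infty$, so that $\delta\geq66\log\Delta$, and let $n=\delta+\Delta$. If $\M(G\setminus F)\leq n/2$, then $|F|=\Omega(n\log\Delta)$.
\end{proposition}
\begin{proof}
Fix a code of $G\setminus F$ of size at most $n/2$. At least $\Delta-n/2$ vertices of the larger side lie outside it. Their traces are distinct, so they have lost pairwise distinct sets of neighbors. The smaller side has at most $(e\delta/s)^s\leq2^{12s}=o(n)$ subsets of size at most $s$. Hence at least $(1/2-o(1))n$ vertices of the larger side have each lost more than $s=\Omega(\log\Delta)$ edges.
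\end{proof}

In these graphs $\log\delta=O(\log\log\Delta)$, so $O(n\log\delta)$ deletions do not even yield a code of size $n/2$.

\section{Concluding remarks and open questions}\label{sec:final}

\textbf{1.} It is noted in~\cite{FPS} that the original proof is not constructive. Steps~2 and~3 above are deterministic and take polynomial time, since each vertex has at most $2\Delta$ candidate traces. By Markov's inequality, a single sample in Step~1 gives a code of at most twice the stated size with probability at least $1/2$.

\medskip
\textbf{2.} An identifying code of a spanning subgraph of $G$ is a locating-dominating set of that subgraph, and it also defines a watching system of $G$~\cite[Section~4.2]{FPS}. Theorem~\ref{thm:delta} therefore gives both objects with size $O(n\log\delta/\delta)$ whenever $\delta\geq6\log\Delta$. This extends the bound of~\cite{BDLP} beyond almost regular graphs.

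\medskip
\textbf{3.} The number of deletions in Theorem~\ref{thm:delta} has the right order at both ends of the range of $\Delta$, by~\cite[Section~3.1]{FPS} and Proposition~\ref{prop:edges}. We have not determined it in between.

\begin{question}
Suppose that $\log\delta=o(\log\Delta)$ and $\log\Delta=o(\delta)$. How many edges must be deleted, in the worst case, to obtain an identifying code of size $O(n\log\delta/\delta)$?
\end{question}

\end{document}
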